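\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fc}{\mathfrak c}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\Jt}{J^{\mathrm{top}}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
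\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Singular loci of arrangements]{Cohen-Macaulayness of the singular locus of an arrangement is not combinatorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terao's conjecture predicts that the intersection lattice of a hyperplane arrangement decides whether its Jacobian ideal $J$ is Cohen-Macaulay. We show that the corresponding statement is false for both of the unmixed ideals that describe the singular locus, the radical $\sqrt J$ and the top-dimensional part $\Jt$. We construct pairs of arrangements with the same lattice such that (a) $\sqrt J$ is Cohen-Macaulay for exactly one of them, using $20$ planes in $\PP^3$, and (b) the quotient by $\Jt$ is Cohen-Macaulay for one and has depth one for the other, in every $\PP^n$ with $n\ge 3$. In $\PP^3$ the second construction needs $15$ planes. We then prove, for either ideal, that the lattice and the Hilbert function together still do not decide the Cohen-Macaulay property. As an application, tameness of an arrangement is not a combinatorial property in any rank at least four.
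\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of hyperplane arrangements is concerned with deciding which algebraic properties of an arrangement can be read off from its intersection lattice. The best known instance is Terao's conjecture \cite[Conjecture 4.138]{OT}. An arrangement in $\PP^n$ is free exactly when its Jacobian ideal $J$ is Cohen-Macaulay, and the conjecture asserts that this depends only on the lattice. Finer invariants of $J$ do vary: Ziegler \cite{Z} found two arrangements of nine lines with the same lattice whose Jacobian ideals have different graded Betti numbers. Yuzvinsky \cite{Y} showed that the span of the relations among triples of dependent hyperplanes can change dimension while the lattice stays fixed. For recent pairs of this kind see \cite{DP1} and \cite{DP2}.

For most arrangements $J$ has embedded components, and so it fails to be Cohen-Macaulay for a crude reason. Migliore, Nagel and Schenck \cite{MNS} therefore studied two unmixed ideals, the intersection $\Jt$ of the height two primary components of $J$ and the radical $\sqrt J$. They proved that both are Cohen-Macaulay under a mild condition on the lattice. They also showed, starting from an example in \cite{MS}, that both can fail to be Cohen-Macaulay, and that their Betti diagrams are not determined by the lattice. Migliore and Nagel \cite{MN2} later gave conditions under which the lattice does determine the Hilbert function, or the graded Betti numbers, of $\Jt$. To our knowledge, the direct analog of Terao's conjecture has remained open for both ideals: does the lattice decide whether $\Jt$, or $\sqrt J$, is Cohen-Macaulay? In this note we show that it does not. We make no claim about Terao's conjecture itself.

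In Section \ref{six lines} we describe six lines in $\PP^3$ whose union is arithmetically Cohen-Macaulay (ACM) or not according to the value of a cross-ratio. Algorithm \ref{algorithm} in Section \ref{radical section} turns a union of lines into the full singular locus of an arrangement, using only basic double links. Applied to the six lines, it settles the question for the radical (Theorem \ref{radical thm}). The top-dimensional part needs a different method. In Section \ref{top section} we express its local cohomology through the relations among triples of hyperplanes (Proposition \ref{formula}), and we control these relations by putting weights on the edges of a cubic graph. This gives Theorem \ref{top thm}, whose smallest case comes from the Petersen graph.

Tame arrangements were introduced by Orlik and Terao \cite{OT2}, and tameness is a standing hypothesis in work on master functions \cite{CDFV} and on Bernstein--Sato polynomials \cite{W}. Abe \cite{A} has found cases in which it is determined by the lattice. We deduce in Section \ref{tame section} that in general it is not (Corollary \ref{tame cor}).

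In the pairs mentioned so far, the Hilbert function distinguishes the two arrangements. In Section \ref{hf section} we remove this difference by liaison addition with cones. The outcome, Theorem \ref{hf thm}, is that a single lattice and a single Hilbert function can be shared by an ACM singular locus and by singular loci in arbitrarily many other even liaison classes. Section \ref{example section} contains examples and questions.

\section{An example with six lines} \label{six lines}

Throughout, $K$ is a field of characteristic zero. We begin with an elementary computation. For $\lambda\in K\setminus\{0,1\}$ put
\[
(a_1,\dots,a_4)=(x_0,\ x_1,\ x_0-x_1,\ x_0-2x_1),\qquad
(b_1,\dots,b_4)=(x_2,\ x_3,\ x_2-x_3,\ x_2-\lambda x_3).
\]
Let $Z_\lambda\subset\PP^3$ be the union of the skew lines $L=V(x_0,x_1)$ and $L'=V(x_2,x_3)$ with the four lines $M_j=V(a_j,b_j)$. The $M_j$ are pairwise disjoint, and each meets both $L$ and $L'$. So the incidences do not depend on $\lambda$.

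\begin{lem} \label{six lines lemma}
If $\lambda\neq 2$ then $Z_\lambda$ is ACM. The Hartshorne-Rao module $\bigoplus_t H^1(\cI_{Z_2}(t))$ is one-dimensional and lies in degree $2$. The Hilbert function of $Z_2$ is smaller by one than that of $Z_3$ in degree $2$, and agrees with it in all other degrees.
\end{lem}

\begin{proof}
The curve $Z=Z_\lambda$ is reduced and connected, so $H^1(\cI_Z(t))=0$ for $t\le 0$. Give $x_0,x_1$ bidegree $(1,0)$ and $x_2,x_3$ bidegree $(0,1)$. The coordinate ring of $M_j$ is one-dimensional in each bidegree $(p,q)$. For $t\ge1$, a section of $\cO_Z(t)$ is a collection of sections on the six lines that agree at the nodes. On $M_j$ this condition prescribes exactly the components of bidegrees $(t,0)$ and $(0,t)$. Hence
\[
H^0(\cO_Z(t))=K[x_0,x_1]_t\ \oplus\ K[x_2,x_3]_t\ \oplus\bigoplus_{p+q=t,\ p,q\ge1}K^4 ,
\]
and the dimension of this space does not depend on $\lambda$. Restriction of forms is bijective onto the first two summands. In bidegree $(p,q)$ with $p,q\ge1$ it is evaluation at the four points $(V(a_j),V(b_j))$ of $\PP^1\times\PP^1$.

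Up to a scalar, the only form of bidegree $(1,1)$ that vanishes at the first three points is $x_0x_3-x_1x_2$. It vanishes at the fourth if and only if $\lambda=2$. So for $\lambda\ne2$ evaluation is surjective in bidegree $(1,1)$, and therefore in all larger bidegrees. For $\lambda=2$ the four points lie on the diagonal, and evaluation has rank $\min\{4,p+q+1\}$. All the assertions follow.
\end{proof}

\section{Background}

Let $R=K[x_0,\dots,x_n]$ with $n\ge2$, and let $\mathfrak m$ be its homogeneous maximal ideal. We write $\HS(M)=\sum_t\dim_K[M]_t\,z^t$ for the Hilbert series of a graded module. If $n=3$ and $I$ is unmixed of height two, then $\HH^1(R/I)$ is the Hartshorne-Rao module of the curve defined by $I$. It vanishes if and only if $R/I$ is Cohen-Macaulay.

An {\em arrangement} $\cA$ in $\PP^n$ consists of $m\ge2$ distinct hyperplanes $H_i=V(\ell_i)$. We put $f=f_\cA=\ell_1\cdots\ell_m$, and we let $J=J_\cA$ be the ideal generated by the partial derivatives of $f$. By a {\em flat} we always mean an intersection $X=H_i\cap H_j$ of codimension two. Its {\em multiplicity} is the number of hyperplanes of $\cA$ containing it, and $\fp_X$ is its ideal. The $\fp_X$ are the minimal primes of $J$, so
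\[
\sqrt J=\bigcap_X\fp_X \qquad\text{and}\qquad \Jt=\bigcap_X\,(JR_{\fp_X}\cap R).
\]

\begin{rem} \label{local rem}
Let $f_X$ be the product of the $\ell_i$ that lie in $\fp_X$. Then $f/f_X$ is a unit in $R_{\fp_X}$, and by Euler's formula each of $f$ and $f_X$ lies in its own Jacobian ideal. Hence $JR_{\fp_X}$ is generated by the partial derivatives of $f_X$. If $X$ has multiplicity $k$, this ideal is generated by two coprime binary forms of degree $k-1$, so it has colength $(k-1)^2$.
\end{rem}

For $S\subset\{1,\dots,m\}$ let $\rk S$ be the dimension of the span of $\{\ell_i \mid i\in S\}$. Two arrangements {\em have the same lattice} if, for a suitable numbering, they have the same rank function. This is equivalent to their intersection lattices being isomorphic. The rank function is determined by the independent sets. The next lemma lists the general choices that we will make.

\begin{lem} \label{general}
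\begin{itemize}
\item[(a)] Restrict finitely many linear forms on a vector space to a general subspace of dimension $n+1$. Then a subset becomes independent if and only if it was independent and has at most $n+1$ elements.
\item[(b)] Add to $\cA$ a general hyperplane, or a general hyperplane containing $H_i\cap H_j$. Then the new rank function depends only on the old one (and on $i,j$).
\item[(c)] Let $\cA+\cB$ denote the union of $\cA$ and a general translate of an arrangement $\cB$ under $GL_{n+1}(K)$. For $S\subset\cA$ and $S'\subset\cB$ we have $\rk(S\cup S')=\min\{n+1,\ \rk S+\rk S'\}$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (c) say that a general subspace is transverse to finitely many given ones. For (b), a general element of a subspace $U\subset[R]_1$ lies in the span of $S$ if and only if all of $U$ does. For $U=[R]_1$ this means $\rk S=n+1$, and for $U=\langle\ell_i,\ell_j\rangle$ it means $\rk(S\cup\{i,j\})=\rk S$.
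\end{proof}

We also need liaison addition, which is due to Schwartau \cite{S} (see also \cite{GM}), and its special case basic double linkage, which is due to Lazarsfeld and Rao \cite{LR}. They were applied to arrangements in \cite{GHM} and \cite{MNS}. We include the short proof.

\begin{lem} \label{addition}
Let each of $I_1,I_2$ be either $R$ or a homogeneous unmixed ideal of height two. Let $F_1\in I_1$ and $F_2\in I_2$ be coprime forms of positive degrees $d_1,d_2$, and put $I=F_2I_1+F_1I_2$. Then
\begin{itemize}
\item[(a)] $I$ is unmixed of height two;
\item[(b)] $\HH^i(R/I)\cong\HH^i(R/I_1)(-d_2)\oplus\HH^i(R/I_2)(-d_1)$ for $i\le n-2$;
\item[(c)] $I/(F_1F_2)\cong (I_1/(F_1))(-d_2)\oplus(I_2/(F_2))(-d_1)$.
\end{itemize}
\end{lem}

\begin{proof}
The kernel of the map $(g_1,g_2)\mapsto F_2g_1+F_1g_2$ is generated by $(F_1,-F_2)$, which lies in $I_1\oplus I_2$. This gives (c), and it gives an exact sequence
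\[
0\to (R/I_1)(-d_2)\oplus(R/I_2)(-d_1)\to R/I\to R/(F_1,F_2)\to0 .
\]
The last term is Cohen-Macaulay of dimension $n-1$, so (a) and (b) follow.
\end{proof}

When $I_2=R$, the ideal $F_2I_1+(F_1)$ is called a {\em basic double link of $I_1$ of type $(d_1,d_2)$}, as in \cite{MN1}.

\section{The radical of the Jacobian ideal} \label{radical section}

In this section we answer the question for the reduced singular locus.

\begin{thm} \label{radical thm}
There are two arrangements $\cA,\cA'$ of $20$ planes in $\PP^3$ with the same lattice such that $R/\sqrt{J_\cA}$ is Cohen-Macaulay and $\HH^1(R/\sqrt{J_{\cA'}})\cong K(-14)$.
\end{thm}

The curves $Z_\lambda$ are unions of flats of an arrangement, but that arrangement has other flats as well. The following procedure absorbs the unwanted flats one at a time.

\begin{alg} \label{algorithm}
Let $\cB$ be an arrangement in $\PP^n$. Let $Z$ be a non-empty union of flats of $\cB$ that includes every flat of multiplicity at least three.
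\begin{enumerate}
\item If every flat of $\cB$ belongs to $Z$, stop.
\item Choose a flat $X$ not in $Z$, and a general hyperplane $H$ containing $X$.
\item Add to $Z$ all the intersections of $H$ with hyperplanes of $\cB$. Add $H$ to $\cB$, and return to step (1).
\end{enumerate}
\end{alg}

\begin{prop} \label{alg prop}
Suppose that $\cB$ has $m$ hyperplanes and that $s$ of its flats are not in $Z$. Then the algorithm stops after $s$ rounds. If $\cA$ is the final arrangement, then $\sqrt{J_\cA}$ is obtained from $I_Z$ by basic double links of types $(m-1,1),(m,1),\dots,(m+s-2,1)$. In particular,
\[
\HH^i(R/\sqrt{J_\cA})\cong\HH^i(R/I_Z)(-s)\qquad\text{for } i\le n-2 .
\]
\end{prop}

\begin{proof}
Consider the first round. The flat $X$ has multiplicity two, say $X=H_1\cap H_2$. Since $H=V(\ell)$ is general, it is not in $\cB$ and contains no flat of $\cB$ other than $X$. Let $Z'$ be the union produced in step (3). Then the flats of $\cB\cup\{H\}$ that are not in $Z'$ are the other $s-1$ flats of $\cB$ that were not in $Z$, and they still have multiplicity two. By induction it is enough to show that $I_{Z'}$ is a basic double link of $I_Z$ of type $(m-1,1)$.

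Put $F=\ell_2\cdots\ell_m$. Every flat of $\cB$ lies on at least two hyperplanes, so $F\in I_Z$. The spaces $H\cap H_2,\dots,H\cap H_m$ are distinct. Indeed, if two of them were equal, they would give a flat of $\cB$ inside $H$. This flat would be $X$, which lies only on $H_1$ and $H_2$. Since $H\cap H_1=H\cap H_2$, these $m-1$ spaces are exactly the components added in step (3).

The ideal $I'=\ell I_Z+(F)$ is unmixed of height two by Lemma \ref{addition}, so we may compare it with $I_{Z'}$ at primes $\fp$ of height two. If $\ell\notin\fp$ then $I'_\fp=(I_Z)_\fp$. If $\ell\in\fp$ then $\fp$ is not a component of $Z$, and $I'_\fp=(\ell,F)_\fp$. In both cases $I'_\fp=(I_{Z'})_\fp$. Hence $I'=I_{Z'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radical thm}]
Let $\cB_\lambda$ be the arrangement defined by $a_1\cdots a_4\,b_1\cdots b_4$, with notation as in Section \ref{six lines}. Its rank function does not depend on $\lambda$. Its flats are $L$ and $L'$, of multiplicity four, and the sixteen lines $V(a_i,b_j)$, of multiplicity two. So Algorithm \ref{algorithm} applies to $\cB_\lambda$ and $Z_\lambda$, with $s=12$. Run it for $\lambda=3$ and for $\lambda=2$, treating the lines $V(a_i,b_j)$, $i\ne j$, in the same order. The resulting arrangements $\cA$ and $\cA'$ have the same lattice by Lemma \ref{general}(b). Now apply Lemma \ref{six lines lemma} and Proposition \ref{alg prop}.
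\end{proof}

Adjoining variables gives such a pair in $\PP^n$ for every $n\ge3$.

\section{The top-dimensional part} \label{top section}

We turn to $\Jt$. Here we can make the depth drop from the largest possible value to the smallest, in any dimension.

\begin{thm} \label{top thm}
For every $n\ge3$ there are two arrangements $\cA,\cA'$ in $\PP^n$ with the same lattice such that $R/\Jt_\cA$ is Cohen-Macaulay and $\HH^1(R/\Jt_{\cA'})\cong K(1-m)$, where $m$ is the number of hyperplanes. For $n=3$ one can take $m=15$.
\end{thm}

The first step is a formula for the local cohomology. Assume that all flats of $\cA$ have multiplicity two or three, and let $T$ be the set of flats of multiplicity three. For $X\in T$ fix a relation $\sum_i c_{X,i}\ell_i=0$ in which $c_{X,i}\neq0$ exactly when $X\subset H_i$. Define
\[
N_\cA=\coker\Bigl(R^m\to\bigoplus_{X\in T}R/\fp_X\Bigr),\qquad e_i\mapsto (c_{X,i})_{X\in T}.
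\]
Put $f_i=f/\ell_i$ and $\fc=(f_1,\dots,f_m)$.

\begin{rem} \label{c rem}
For any arrangement, $R/\fc$ is Cohen-Macaulay of codimension two and its Hilbert series depends only on $m$ and $n$ (cf.\ \cite{GHM}). Indeed, the $f_i$ have no common factor. If $\sum g_if_i=0$ then $g_i=\ell_ih_i$ for some $h_i$ with $\sum h_i=0$. So the syzygy module is free, with basis $\ell_ie_i-\ell_{i+1}e_{i+1}$ for $1\le i<m$. The product rule shows that $J\subset\fc$, and since $\fc$ is unmixed we get $\Jt\subset\fc$.
\end{rem}

\begin{prop} \label{formula}
If all flats of $\cA$ have multiplicity at most three, then there is an exact sequence
\begin{equation} \label{four term}
0\to\Jt\to\fc\xrightarrow{\ \varphi\ }\bigoplus_{X\in T}(R/\fp_X)(1-m)\to N_\cA(1-m)\to0 .
\end{equation}
Consequently $\HH^i(R/\Jt)\cong\HH^{i-1}(N_\cA)(1-m)$ for $1\le i\le n-2$.
\end{prop}

\begin{proof}
Set $\varphi(f_i)=(c_{X,i})_{X\in T}$. We have $c_{X,i}\ell_i\in\fp_X$ for all $X$ and $i$, so $\varphi$ is well defined by Remark \ref{c rem}. Its cokernel is $N_\cA(1-m)$. Let $I$ be its kernel. If $\partial$ is a partial derivative, then $\partial f=\sum_i(\partial\ell_i)f_i$ and $\sum_ic_{X,i}\,\partial\ell_i=0$. Thus $J\subset I$.

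Let $Q$ be the image of $\varphi$. From the exact sequence
\[
0\to Q\to R/I\to R/\fc\to0
\]
we see that $I$ is unmixed of height two. So to prove $I=\Jt$ it is enough to compare $I$ and $J$ at $\fp=\fp_X$ for each flat $X$. If $X$ has multiplicity two, then $J_\fp=\fp R_\fp$ by Remark \ref{local rem}, and $J\subset I\subset\fc\subset\fp$ gives equality. If $X$ has multiplicity three, then $\fc_\fp=\fp^2R_\fp$ has colength $3$, and $\varphi_\fp$ maps it onto the residue field. Hence $I_\fp$ has colength $4$. By Remark \ref{local rem} so does $J_\fp$. This proves \eqref{four term}.

The modules $R/\fc$ and $R/\fp_X$ are Cohen-Macaulay of dimension $n-1$. For $1\le i\le n-2$ we therefore obtain $\HH^i(R/\Jt)\cong\HH^i(Q)\cong\HH^{i-1}(N_\cA)(1-m)$.
\end{proof}

The module $N_\cA$ is generated in degree zero, and it vanishes exactly when the chosen relations are linearly independent. So we want to change the rank of the matrix $(c_{X,i})$ without changing the lattice. This is the mechanism of the plane examples of Ziegler and Yuzvinsky. Cones over those examples have Cohen-Macaulay $\Jt$, however. We need a dependency among the relations that is not concentrated at a point, and we obtain one from a graph. The weighted graphs below are gain graphs in the sense of Zaslavsky \cite{Za}.

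\begin{defn}
A finite, simple, connected graph with all vertices of degree three is {\em $n$-admissible} if deleting any set of at most $n+1$ edges leaves exactly one connected component that contains a cycle.
\end{defn}

\begin{lem} \label{graphs exist}
The Petersen graph is $n$-admissible for $n=2,3$. For every $n$ there is an $n$-admissible graph.
\end{lem}

\begin{proof}
A cubic graph with $2k$ vertices has $3k$ edges. If $k\ge n+1$, then at least $2k$ edges survive the deletion, so some cycle survives. The Petersen graph has $k=5$ and girth $5$. Two disjoint cycles in it must be induced $5$-cycles that cover all the vertices. They are joined by five edges, so four deletions cannot separate them.

For general $n$ we use a theorem of Nedela and \v Skoviera \cite{NS}: in a connected vertex-transitive cubic graph of girth $g$, deleting fewer than $g$ edges never leaves two components that contain cycles. The free product of three groups of order two is residually finite, so its finite quotients have cubic Cayley graphs of arbitrarily large girth. Any such graph of girth at least $2n+2$ is $n$-admissible.
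\end{proof}

Fix $n\ge2$ and an $n$-admissible graph $G$ with vertex set $V$ and edge set $E$. Orient the edges, and write $e^+$ and $e^-$ for the head and the tail of $e$. Given weights $w=(w_e)\in(K^*)^E$, consider the linear forms
\[
\rho_v=\sum_{e^+=v}y_e-\sum_{e^-=v}w_ey_e\qquad(v\in V)
\]
in the coordinates $y_e$ of $K^E$, and let $W\subset K^E$ be their common kernel. Deleting the $|E|-|V|+1$ edges outside a spanning tree destroys all cycles, so $\dim W\ge|E|-|V|\ge n+1$. Let $\ell_e$ be the restriction of $y_e$ to a general subspace $K^{n+1}\subset W$, and let $\cA(w)$ be the collection of the $\ell_e$. We will use two systems of weights. In the first, $w=\mathbf p$, the weights are distinct prime numbers. In the second, $w=\mathbf 1$, they all equal $1$.

\begin{lem} \label{matroid}
Let $w=\mathbf p$ or $w=\mathbf 1$.
\begin{itemize}
\item[(a)] A set $S\subset E$ is independent in $\cA(w)$ if and only if $|S|\le n+1$ and $G-S$ is connected.
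\item[(b)] $\cA(w)$ is an arrangement whose flats have multiplicity at most three. The flats of multiplicity three correspond to the vertices $v$, with relations $\rho_v$.
\end{itemize}
In particular, $\cA(\mathbf p)$ and $\cA(\mathbf 1)$ have the same lattice.
\end{lem}

\begin{proof}
(a) By Lemma \ref{general}(a) we may assume that $|S|\le n+1$ and work on $W$. The linear forms vanishing on $W$ are the combinations $\sum\alpha_v\rho_v$, and the coefficient of $y_e$ in such a combination is $\alpha_{e^+}-w_e\alpha_{e^-}$. So the space of relations among the $y_e|_W$, $e\in S$, is $U_S/U_\emptyset$, where
\[
U_S=\{\alpha\in K^V \mid \alpha_{e^+}=w_e\alpha_{e^-}\text{ for all }e\notin S\}.
\]
Let $c$ be the number of components of $G-S$. On each component, $\alpha\in U_S$ is determined by its value at one vertex. If $w=\mathbf 1$ this value is arbitrary, so $\dim U_S=c$ and $\dim U_\emptyset=1$. If $w=\mathbf p$ it is arbitrary on a tree. It is zero on a component with a cycle, because the product of the $w_e^{\pm1}$ around a cycle is never $1$. Since $G$ is $n$-admissible, $\dim U_S=c-1$ and $U_\emptyset=0$. In both cases the space of relations has dimension $c-1$.

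(b) Let $S$ be a minimal dependent set with $|S|\le n+1$. By (a), $G-S$ has exactly two components, and every edge of $S$ joins them. One of the components is a tree, say with $u$ vertices. Then
\begin{equation} \label{circuit}
|S|=3u-2(u-1)=u+2 .
\end{equation}
As $n+1\ge3$, the $\ell_e$ are non-zero and pairwise independent, and the dependent triples are the triples of edges at a vertex. Two such triples share at most one edge, since $G$ is simple. Hence no flat has multiplicity four or more.
\end{proof}

\begin{lem} \label{N lemma}
We have $N_{\cA(\mathbf p)}=0$ and $N_{\cA(\mathbf 1)}\cong K$.
\end{lem}

\begin{proof}
By Lemma \ref{matroid}(b), $N_{\cA(w)}$ has generators $\varepsilon_v$, $v\in V$. The relations are $\ell_e\varepsilon_v=0$ for each edge $e$ at $v$, and $\varepsilon_{e^+}=w_e\varepsilon_{e^-}$ for each $e\in E$. If $w=\mathbf p$, going around a cycle shows that some $\varepsilon_v$ is zero. Then all are zero, because $G$ is connected. If $w=\mathbf 1$, all the $\varepsilon_v$ are equal, and the module is $R/(\ell_e \mid e\in E)$. The coordinate functions span the dual of every subspace of $K^E$, so this is $R/\mathfrak m$.
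\end{proof}

\begin{proof}[Proof of Theorem \ref{top thm}]
Choose $G$ by Lemma \ref{graphs exist}, taking the Petersen graph if $n=3$. Put $\cA=\cA(\mathbf p)$ and $\cA'=\cA(\mathbf 1)$. The theorem follows from Lemmas \ref{matroid} and \ref{N lemma} and Proposition \ref{formula}.
\end{proof}

\section{Tame arrangements} \label{tame section}

Let $\Omega^p(\cA)$ be the module of logarithmic $p$-forms of $\cA$. It consists of the rational $p$-forms $\eta$ on $K^{n+1}$ for which $f\eta$ and $f\,d\eta$ are regular. The arrangement is {\em tame} if $\pd\Omega^p(\cA)\le p$ for all $p$. We recall some standard facts (see \cite[Chapter 4]{OT} and \cite{DS}). The modules $\Omega^p(\cA)$ are reflexive, $\Omega^0(\cA)=R$, and $\Omega^1(\cA)\cong R\oplus D^*$, where $D$ is the module of syzygies of the partial derivatives of $f$. In this section we ignore degree shifts.

Relations between logarithmic forms and the Jacobian ideal are studied in \cite{MS} and \cite{DS}, and the next statement may well be familiar to experts.

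\begin{prop} \label{tame prop}
If $\cA$ is an arrangement in $\PP^3$, then $\Ext^2(\Omega^1(\cA),R)\cong\HH^1(R/\Jt)$. Hence $\cA$ is tame if and only if $R/\Jt$ is Cohen-Macaulay.
\end{prop}

\begin{proof}
Dualizing $0\to D\to R^4\to J\to0$ gives an exact sequence $0\to P\to D^*\to\omega\to0$. Here $\omega=\Ext^2(R/J,R)$, and $P$ is the cokernel of the map $R\to R^4$ given by the partial derivatives. We have $\Ext^1(P,R)=R/J$ and $\Ext^2(P,R)=0$. With $B=\Ext^2(\omega,R)$ we get an exact sequence
\[
\Ext^1(D^*,R)\to R/J\to B\to\Ext^2(D^*,R)\to0 .
\]
If $g_1,g_2\in J$ is a regular sequence, then $B\cong\Hom(\omega,R/(g_1,g_2))$. Thus $B$ is Cohen-Macaulay of dimension two.

Since $D^*$ is reflexive, $\Ext^1(D^*,R)$ is supported in codimension at least three, and $\Ext^2(D^*,R)$ has finite length. The image of $R/J$ in $B$ is therefore unmixed and agrees with $R/J$ in codimension two, so it is $R/\Jt$. Taking local cohomology of
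\[
0\to R/\Jt\to B\to\Ext^2(D^*,R)\to0
\]
proves the first assertion. Reflexive modules in four variables have projective dimension at most two. So tameness is the single condition $\Ext^2(\Omega^1(\cA),R)=0$.
\end{proof}

\begin{cor} \label{tame cor}
In every rank at least four there are two arrangements with the same lattice of which exactly one is tame.
\end{cor}

\begin{proof}
In rank four, combine Theorem \ref{top thm} and Proposition \ref{tame prop}. For rank $n+1>4$, multiply both defining forms by $x_4\cdots x_n$. Each new module $\Omega^p$ is a direct sum of extensions to $K[x_0,\dots,x_n]$ of the old modules $\Omega^q$ with $q\le p$, and the old $\Omega^1$ occurs in the new $\Omega^1$. So tameness and its failure are both preserved.
\end{proof}

\section{Arrangements with the same Hilbert function} \label{hf section}

The Hilbert function of a space curve does not decide whether the curve is ACM. This was observed by Harris, and Migliore and Nagel \cite{MN1} showed that suitable basic double links give any curve the Hilbert function of an ACM curve. Those links need not preserve the property of being the singular locus of an arrangement. In this section we correct the Hilbert function within the class of arrangements, while keeping the two lattices equal. We take $K=\mathbb C$ and $n=3$. The symbol $I_\cA$ stands either for $\Jt_\cA$ throughout or for $\sqrt{J_\cA}$ throughout.

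\begin{thm} \label{hf thm}
For either meaning of $I$ and every $r\ge1$, there are arrangements $\cA_0,\dots,\cA_r$ in $\PP^3$ such that
\begin{itemize}
\item[(a)] they all have the same lattice;
\item[(b)] the algebras $R/I_{\cA_j}$ all have the same Hilbert function;
\item[(c)] $\HH^1(R/I_{\cA_j})$ has dimension $j$ and is concentrated in one degree.
\end{itemize}
In particular, $R/I_{\cA_j}$ is Cohen-Macaulay only for $j=0$.
\end{thm}

By a {\em pair} we mean an ordered pair $(\cA,\cA')$ of arrangements with the same lattice. If they have $m$ planes, the {\em discrepancy} of the pair is
\[
\delta(\cA,\cA')=z^{-m}\bigl(\HS(R/I_\cA)-\HS(R/I_{\cA'})\bigr).
\]
The statement on Hartshorne-Rao modules in the next lemma is from \cite[Section 2]{MNS}.

\begin{lem} \label{additive}
Let $(\cA,\cA')$ and $(\cB,\cB')$ be pairs. Then $(\cA+\cB,\ \cA'+\cB')$ is a pair, with discrepancy $\delta(\cA,\cA')+\delta(\cB,\cB')$. Moreover,
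\[
\HH^1(R/I_{\cA+\cB})\cong\HH^1(R/I_\cA)(-|\cB|)\oplus\HH^1(R/I_\cB)(-|\cA|),
\]
where $\cB$ has been replaced by its translate.
\end{lem}

\begin{proof}
By Lemma \ref{general}(c) the two sums have the same lattice, and no plane of one summand contains a flat of the other. We claim that $I_{\cA+\cB}=f_\cB I_\cA+f_\cA I_\cB$. Both sides are unmixed of height two, by Lemma \ref{addition}(a). At a flat of $\cA$ both localize to $I_\cA$, by Remark \ref{local rem}, and similarly for $\cB$. At any other prime of height two both localize to $(f_\cA,f_\cB)$. This proves the claim.

Now Lemma \ref{addition}(b) gives the local cohomology. Lemma \ref{addition}(c) shows that $z^{-|\cA|}\HS(I_\cA/(f_\cA))$ is additive, and hence so is the discrepancy.
\end{proof}

We will cancel the discrepancy of our pairs against that of {\em ACM pairs}, by which we mean pairs in which both ideals are Cohen-Macaulay. Cones over line arrangements are a source of these, since the cone over a zero-dimensional subscheme of $\PP^2$ is ACM. Passing to the cone divides the Hilbert series by $1-z$.

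One of the pairs comes from an example of Dimca and Pokora \cite{DP2}. They give two arrangements $\cC,\cC'$ of nine lines in $\PP^2_{\mathbb C}$ with the same lattice, having nine double points, seven triple points and one quadruple point. The least degree of a non-zero syzygy of the three partial derivatives is $5$ for $\cC$ and $4$ for $\cC'$.

\begin{lem} \label{DP lemma}
The Hilbert function of the Jacobian scheme of $\cC$ exceeds that of $\cC'$ by one in degree $9$. They agree in all other degrees.
\end{lem}

\begin{proof}
Let $\Sigma$ be either of the two schemes. It has degree $9+7\cdot4+9=46$. By Remark \ref{c rem} its ideal has no non-zero element of degree at most $7$, so we only consider degrees $t\ge8$. The sequence $0\to\cE\to\cO^3\to\cI_\Sigma(8)\to0$ defines a rank two bundle with $c_1=-8$ and $c_2=64-46=18$. Then $\cF=\cE(4)$ is self-dual, with $c_1=0$ and $c_2=2$, so $\chi(\cF)=0$ and $\chi(\cF(1))=4$. Serre duality gives
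\[
h^1(\cI_\Sigma(t))=h^2(\cE(t-8))=h^0(\cF(9-t))\qquad(t\ge8).
\]
In both cases this is zero for $t\ge10$.

For $\cC'$, a section of $\cF$ gives $0\to\cO\to\cF\to\cI_\Gamma\to0$ with $\Gamma$ of length two. Hence $h^0(\cF)=1$ and $h^0(\cF(1))=4$. For $\cC$ we have $h^0(\cF)=0$, and $h^2(\cF)=h^2(\cF(-1))=0$ by duality. Then $h^1(\cF)=0$, so $\cF$ is $1$-regular and $h^0(\cF(1))=\chi(\cF(1))=4$. The Hilbert function is $46-h^1(\cI_\Sigma(t))$, and the lemma follows.
\end{proof}

\begin{prop} \label{three pairs}
For either meaning of $I$ there are an integer $a$ and
\begin{itemize}
\item[(a)] a pair $(\cA,\cA')$ of discrepancy $z^a$, with Hartshorne-Rao modules of dimensions $0$ and $1$;
\item[(b)] an ACM pair $(\cB,\cB')$ of discrepancy $z^a/(1-z)$;
\item[(c)] an ACM pair $(\cC,\cC')$ of discrepancy $z^{a+1}/(1-z)$.
\end{itemize}
\end{prop}

\begin{proof}
First let $I=\Jt$, and put $a=-1$. By \eqref{four term} and Lemma \ref{N lemma}, the Hilbert series of $R/\Jt$ for $\cA(\mathbf p)$ exceeds that for $\cA(\mathbf 1)$ by $z^{m-1}$, in any dimension $n\ge2$. For (a) use the Petersen pair in $\PP^3$. For (b) use the cone over the Petersen pair in $\PP^2$. For (c) use the cone over the pair of Lemma \ref{DP lemma}, whose discrepancy is $z^{-9}\cdot z^9/(1-z)$.

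Now let $I=\sqrt J$, and put $a=-6$. Suppose that we run Algorithm \ref{algorithm} in parallel on two arrangements of $m_0$ planes with the same lattice, and on corresponding unions of flats $Z,Z'$. By Proposition \ref{alg prop} and Lemma \ref{addition}(c), each round multiplies the difference of the two Hilbert series by $z$. It also adds one plane. So the result is a pair of discrepancy
\begin{equation} \label{alg discrepancy}
z^{-m_0}\bigl(\HS(R/I_Z)-\HS(R/I_{Z'})\bigr).
\end{equation}
For the pair of Theorem \ref{radical thm} this is $z^{-8}\cdot z^2$, by Lemma \ref{six lines lemma}. That gives (a).

Next take two hexagons in $\PP^2$. The vertices of the first are six general points, and those of the second are six general points of a smooth conic. In neither hexagon are three sides concurrent. Indeed, two adjacent sides meet in a vertex that lies on no other side, and concurrency of three alternate sides is destroyed by moving one vertex. The two sets of vertices have Hilbert functions $1,3,6,6,\dots$ and $1,3,5,6,\dots$. Let $Z,Z'\subset\PP^3$ be the cones over them. They are ACM, and their Hilbert series differ by $z^2/(1-z)$.

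Start from the cones over the six sides, together with $m_0-6$ general planes. These two arrangements have the same lattice, and all their flats have multiplicity two. By Proposition \ref{alg prop} and \eqref{alg discrepancy}, the algorithm returns an ACM pair of discrepancy $z^{2-m_0}/(1-z)$. Taking $m_0=8$ gives (b), and taking $m_0=7$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{hf thm}]
With the notation of Proposition \ref{three pairs}, put
\[
\mathcal D=\cA+\cB'+\cC\qquad\text{and}\qquad\mathcal D'=\cA'+\cB+\cC' .
\]
By Lemma \ref{additive} this is a pair with discrepancy
\[
z^a-\frac{z^a}{1-z}+\frac{z^{a+1}}{1-z}=0 ,
\]
and its Hartshorne-Rao modules have dimensions $0$ and $1$. Let $\cA_j$ be the sum of $j$ copies of $\mathcal D'$ and $r-j$ copies of $\mathcal D$. Lemma \ref{additive} gives (a) and (b). It also gives (c), because all the summands have the same number of planes.
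\end{proof}

\section{Examples} \label{example section}

We record the numerical data of the two smallest pairs and close with some questions. The $h$-vector of a curve with ideal $I$ is the list of coefficients of $(1-z)^2\HS(R/I)$.

\begin{example}
The arrangements of Theorem \ref{radical thm} have two flats of multiplicity four, twelve of multiplicity three and $142$ of multiplicity two. So each singular locus is a union of $156$ lines. The curves $Z_3$ and $Z_2$ have $h$-vectors $(1,2,3)$ and $(1,2,2,2,-1)$. After basic double links of types $(7,1),\dots,(18,1)$ these become
\[
(1,2,\dots,14,\ 15,12,12,12)\qquad\text{and}\qquad(1,2,\dots,14,\ 14,14,11,12).
\]
\end{example}

\begin{example} \label{Petersen}
The Petersen arrangements $\cA(\mathbf p)$ and $\cA(\mathbf 1)$ in $\PP^3$ have $10$ flats of multiplicity three and $75$ of multiplicity two. Thus $\Jt$ defines a curve of degree $115$. By \eqref{four term}, the $h$-vectors are
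\[
(1,2,\dots,14,\ 10)\qquad\text{and}\qquad(1,2,\dots,14,\ 9,2,-1).
\]
The same sequence shows that $[\Jt]_{14}$ has dimension $5$ in the first case and $6$ in the second. Since $J$ has only four generators, $J\ne\Jt$ in both cases. So neither arrangement is free, and the pair is consistent with Terao's conjecture.
\end{example}

\begin{rem}
Theorems \ref{radical thm} and \ref{top thm} and Corollary \ref{tame cor} hold for $K=\mathbb Q$. In particular, all three phenomena occur for real arrangements.
\end{rem}

\begin{question}
What is the least number of planes in $\PP^3$ for which the lattice fails to decide the Cohen-Macaulay property of $\Jt$, or of $\sqrt J$? We have not tried to improve on $15$ and $20$.
\end{question}

\begin{question}
The Hartshorne-Rao modules in Theorem \ref{hf thm} are annihilated by $\mathfrak m$. Which graded modules of finite length occur for an arrangement that shares its lattice with an arrangement whose singular locus is ACM?
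\end{question}

\begin{thebibliography}{99}

\bibitem{A} T.~Abe, {\em Tame arrangements}, preprint, 2025.

\bibitem{CDFV} D.~Cohen, G.~Denham, M.~Falk and A.~Varchenko, {\em Critical points and resonance of hyperplane arrangements}, Canad. J. Math. {\bf 63} (2011), 1038--1057.

\bibitem{DS} G.~Denham and M.~Schulze, {\em Complexes, duality and Chern classes of logarithmic forms along hyperplane arrangements}, Adv. Stud. Pure Math. {\bf 62} (2012), 27--57.

\bibitem{DP1} A.~Dimca and P.~Pokora, {\em On the Jacobian algebras of Ziegler pairs of plane arrangements}, arXiv:2604.25637.

\bibitem{DP2} A.~Dimca and P.~Pokora, {\em A nine-line counterexample to a conjecture on the minimal degree of Jacobian relations}, arXiv:2607.01985.

\bibitem{GHM} A.~V.~Geramita, B.~Harbourne and J.~Migliore, {\em Star configurations in $\PP^n$}, J. Algebra {\bf 376} (2013), 279--299.

\bibitem{GM} A.~V.~Geramita and J.~Migliore, {\em A generalized liaison addition}, J. Algebra {\bf 163} (1994), 139--164.

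\bibitem{LR} R.~Lazarsfeld and P.~Rao, {\em Linkage of general curves of large degree}, Lecture Notes in Math. {\bf 997}, Springer, 1983, 267--289.

\bibitem{MN1} J.~Migliore and U.~Nagel, {\em Numerical Macaulification}, arXiv preprint, 2012.

\bibitem{MN2} J.~Migliore and U.~Nagel, {\em Jacobian ideals of hyperplane arrangements and their graded Betti numbers}, arXiv:2508.12113.

\bibitem{MNS} J.~Migliore, U.~Nagel and H.~Schenck, {\em Schemes supported on the singular locus of a hyperplane arrangement in $\PP^n$}, arXiv:1908.03939.

\bibitem{MS} M.~Musta\c t\u a and H.~Schenck, {\em The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra {\bf 241} (2001), 699--719.

\bibitem{NS} R.~Nedela and M.~\v Skoviera, {\em Atoms of cyclic connectivity in cubic graphs}, Math. Slovaca {\bf 45} (1995), 481--499.

\bibitem{OT} P.~Orlik and H.~Terao, {\em Arrangements of Hyperplanes}, Grundlehren Math. Wiss. {\bf 300}, Springer, 1992.

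\bibitem{OT2} P.~Orlik and H.~Terao, {\em Arrangements and Milnor fibers}, Math. Ann. {\bf 301} (1995), 211--235.

\bibitem{S} P.~Schwartau, {\em Liaison addition and monomial ideals}, Ph.D. thesis, Brandeis University, 1982.

\bibitem{W} U.~Walther, {\em The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. {\bf 207} (2017), 1239--1287.

\bibitem{Y} S.~Yuzvinsky, {\em The first two obstructions to the freeness of arrangements}, Trans. Amer. Math. Soc. {\bf 335} (1993), 231--244.

\bibitem{Za} T.~Zaslavsky, {\em Biased graphs. I. Bias, balance, and gains}, J. Combin. Theory Ser. B {\bf 47} (1989), 32--52.

\bibitem{Z} G.~M.~Ziegler, {\em Combinatorial construction of logarithmic differential forms}, Adv. Math. {\bf 76} (1989), 116--154.

\end{thebibliography}

\end{document}
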